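\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\quad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bO}{\bar\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\onz}{\overline{n_0}}
\newcommand{\F}{\mathcal{F}_\kappa}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Eventual smoothness in the three-dimensional\\
chemotaxis-Navier-Stokes system: One $L^2$ estimate suffices}
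\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This paper concerns the system
\[
 \left\{\begin{array}{rcl}
 n_t+u\cdot\nabla n &=& \Delta n-\nabla\cdot(n\chi(c)\nabla c),\\[1mm]
 c_t+u\cdot\nabla c &=& \Delta c-nf(c),\\[1mm]
 u_t+(u\cdot\nabla)u &=& \Delta u+\nabla P+n\nabla\Phi,\qquad \nabla\cdot u=0,
 \end{array}\right. \tag{$\star$}
\]
with no-flux and no-slip boundary conditions in a smoothly bounded convex domain in $\R^3$.
Winkler proved that ($\star$) has a so-called eventual energy solution for data of any size, and that every
such solution becomes smooth after a finite time and converges uniformly to $(\onz,0,0)$.

We give a short proof of both results. The only estimate of the cell density that has to be derived at the
level of weak solutions is the decrease of $\io n^2(1+ac^2)$ when $c$ is small. For this quadratic functional the
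chain rule holds as an identity in the entire solution class. Its dissipation makes the force on the fluid square
integrable up to $t=\infty$, so that Leray's classical argument applies to $u$. Linear theory then yields
smoothness. We also correct the statement on the pressure for potentials $\Phi$ which are not of class $C^1$.
\end{abstract}

\section{Introduction}

\head{Chemotaxis-fluid interaction.}
Aerobic bacteria in water swim toward the oxygen they consume, are carried along by the flow, and drive
this flow by their weight. Following \cite{tuval}, these effects are described by
\begin{equation}\label{0}
 \left\{\begin{array}{rcll}
 n_t+u\cdot\nabla n &=& \Delta n-\nabla\cdot(n\chi(c)\nabla c),\qquad & x\in\Omega,\ t>0,\\[1mm]
 c_t+u\cdot\nabla c &=& \Delta c-nf(c), & x\in\Omega,\ t>0,\\[1mm]
 u_t+(u\cdot\nabla)u &=& \Delta u+\nabla P+n\nabla\Phi, & x\in\Omega,\ t>0,\\[1mm]
 \nabla\cdot u &=& 0, & x\in\Omega,\ t>0,
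 \end{array}\right.
\end{equation}
for the cell density $n$, the oxygen concentration $c$, the velocity $u$ and the pressure $P$.

\head{Known results on eventual regularity.}
In bounded convex planar domains, (\ref{0}) has global classical solutions, and these stabilize
(\cite{win12}, \cite{win14}). In three dimensions, weak solutions which become smooth after some time were
found by Leray for the Navier-Stokes equations (\cite{leray}), and by Tao and Winkler for the fluid-free
chemotaxis system (\cite{taowin}). For the full system, Winkler constructed global weak solutions in \cite{win16}.
In \cite{win17} he proved eventual smoothness and stabilization for all {\em eventual energy solutions},
a class which is defined without reference to any approximation.

His method has been adapted to logistic sources (\cite{lankeit}) and to the Stokes limit (\cite{black}), and his
theorem is the large-time counterpart of the results on singular times in \cite{win23} and \cite{fuest}.
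Recently, Chen and Yu obtained eventual regularity in a half-space (\cite{chenyu}).
These works treat solutions which come from a particular regularization. For arbitrary eventual energy solutions
we know of no proof other than the rather long one in \cite{win17}, and our purpose is to give a simpler one.

\head{Main results.}
Our setting is that of \cite{win17}. Let $\Omega\subset\R^3$ be a bounded convex domain with smooth boundary,
and impose
\begin{equation}\label{0b}
 \frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0,\quad u=0\quad\mbox{on }\pO,
 \qquad\qquad (n,c,u)(\cdot,0)=(n_0,c_0,u_0),
\end{equation}
where
\begin{equation}\label{init}
 0\le n_0\in L\log L(\Omega),\ \ n_0\not\equiv0,\qquad
 0\le c_0\in L^\infty(\Omega),\ \ \sqrt{c_0}\in W^{1,2}(\Omega),\qquad u_0\in L^2_\sigma(\Omega).
\end{equation}
Here $L^2_\sigma(\Omega)$ is the space of solenoidal fields in $L^2(\Omega;\R^3)$. We write
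$V:=W_0^{1,2}(\Omega;\R^3)\cap L^2_\sigma(\Omega)$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}$, and we put
$m:=\io n_0>0$ and $\onz:=m/|\Omega|$. The coefficients satisfy
\begin{equation}\label{coeff}
 \left\{\begin{array}{l}
 \chi\in C^2([0,\infty)),\quad \chi>0 \mbox{ on } [0,\infty),\\[1mm]
 f\in C^1([0,\infty)),\quad f(0)=0,\quad f>0\mbox{ on }(0,\infty),\\[1mm]
 \Phi\in W^{1,\infty}(\Omega),
 \end{array}\right.
\end{equation}
and
\begin{equation}\label{struct}
 \Big(\frac f\chi\Big)'>0,\qquad \Big(\frac f\chi\Big)''\le0,\qquad (\chi f)''\ge0\qquad\mbox{on }[0,\infty).
\end{equation}
With
\[
 \F[n,c,u]:=\io n\ln n+\frac12\io\frac{\chi(c)}{f(c)}|\nabla c|^2+\kappa\io|u|^2,
\]
the solution class of \cite{win17} is the following.\footnote{We use the numbering of the arXiv versions of
\cite{win16} and \cite{win17}. In \cite[Definition 1.1]{win17} the local bound for $c$ is printed with $\Omega$ instead of
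$\bO$. The bound up to the boundary is the one used there; see Definition 3.1 and Lemma 7.2 of that paper.}

\begin{defi}\label{defi_ees}
A global weak solution $(n,c,u)$ (see Definition \ref{defi_weak}) is an {\em eventual energy solution} if there are
$T>0$, $\kappa>0$ and $K>0$ such that
\begin{equation}\label{reg_n}
 n\in L^4_{loc}(\bO\times[T,\infty))\cap L^2_{loc}([T,\infty);W^{1,2}(\Omega))
\end{equation}
and
\begin{equation}\label{reg_rest}
 \begin{array}{l}
 n^{\frac12}\in L^2_{loc}([T,\infty);W^{1,2}(\Omega)),\\[1mm]
 c\in L^\infty_{loc}(\bO\times[T,\infty)),\qquad c^{\frac14}\in L^4_{loc}([T,\infty);W^{1,4}(\Omega)),\\[1mm]
 u\in L^\infty_{loc}([T,\infty);L^2_\sigma(\Omega))\cap L^2_{loc}([T,\infty);V),
 \end{array}
\end{equation}
such that for a.e.\ $t_0>T$ and all $t>t_0$,
\begin{equation}\label{energy1}
 \frac12\io|u(\cdot,t)|^2+\int_{t_0}^t\io|\nabla u|^2\le\frac12\io|u(\cdot,t_0)|^2+\int_{t_0}^t\io nu\cdot\nabla\Phi,
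\end{equation}
and such that
\begin{equation}\label{energy}
 \frac d{dt}\F[n,c,u]+\frac1K\io\Big\{\frac{|\nabla n|^2}{n}+\frac{|\nabla c|^4}{c^3}+|\nabla u|^2\Big\}\le K
 \qquad\mbox{in }\cD'((T,\infty)).
\end{equation}
\end{defi}

We shall prove both main theorems of \cite{win17}.

\begin{theo}\label{theo_exist}
Assume (\ref{init}), (\ref{coeff}) and (\ref{struct}). Then (\ref{0}), (\ref{0b}) has an eventual energy solution.
\end{theo}

\begin{theo}\label{theo_main}
Assume (\ref{init}), (\ref{coeff}) and (\ref{struct}), and let $(n,c,u)$ be any eventual energy solution.
Then there exist $T_\star>0$ and $Q\in C^{1,0}(\bO\times[T_\star,\infty))$ such that, after a modification on a null set,
\[
 n,\ c\in C^{2,1}(\bO\times[T_\star,\infty))\qquad\mbox{and}\qquad u\in C^{2,1}(\bO\times[T_\star,\infty);\R^3),
\]
and such that (\ref{0}) and the boundary conditions hold pointwise for $t\ge T_\star$, with
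\begin{equation}\label{pressure}
 P:=Q-n\Phi,\qquad\mbox{that is, with}\qquad \nabla P+n\nabla\Phi=\nabla Q-\Phi\nabla n.
\end{equation}
In particular, $P\in C^{1,0}(\bO\times[T_\star,\infty))$ whenever $\Phi\in C^1(\bO)$. Moreover,
\begin{equation}\label{conv}
 \|n(\cdot,t)-\onz\|_\infty+\|c(\cdot,t)\|_\infty+\|u(\cdot,t)\|_\infty\to0\qquad\mbox{as }t\to\infty.
\end{equation}
\end{theo}

\head{Remark.}
In \cite[Theorem 1.3]{win17}, the inclusion $P\in C^{1,0}$ is stated for all $\Phi\in W^{1,\infty}(\Omega)$.
This cannot hold unless $\Phi\in C^1(\bO)$. Indeed, if $u\in C^{2,1}$ and $P\in C^{1,0}$, then the fluid equation
makes $n\nabla\Phi$ continuous, and by (\ref{conv}) the continuous function $n$ is positive on $\bO$ for large $t$.
Thus Theorem \ref{theo_main} gives this assertion exactly when it is true, and all other assertions of
\cite[Theorem 1.3]{win17} for every Lipschitz potential.

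\head{Main ideas. Organization of the paper.}
Like \cite{taowin} and \cite{win17}, we first show that $c$ becomes small and then use a functional of $n$ with a
weight depending on $c$. Such functionals are well known for smooth solutions (\cite{tao}, \cite{win14}; see the
survey \cite{survey} for a quadratic one). In \cite{win17} they are used to bound $n$ in every $L^p(\Omega)$ before
the fluid is considered. For weak solutions this requires a long one-sided argument with Steklov averages for
convex integrands growing at most like $n^{9/5}$, a special approximation of $n^p$ which preserves a structural
inequality, and an iteration in $p$ (\cite[Sections 5 and 6]{win17}).

Our main observation is that the exponent $p=2$ needs none of this, and that no other exponent is required.
Under (\ref{reg_n}) and (\ref{reg_rest}), all terms in the formal derivative of $\io n^2\rho(c)$ are integrable,
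except possibly the transport term, and that term vanishes for every truncation of $n^2$. We may therefore
truncate in an arbitrary manner, pass to the limit in an {\em identity} by dominated convergence
(Section \ref{sect_chain}), and examine signs only afterwards. For $\rho(c)=1+ac^2$ the latter amounts to
completing a square (Section \ref{sect_weight}).

The smallness of $c$ is obtained in Section \ref{sect_decay} from a single inequality, which replaces the five lemmas
of \cite[Section 4]{win17}. We estimate the oscillation of $c$ by Morrey's inequality, so that $n$ enters only
through its mass. Li and Winkler used Morrey's inequality in this way for another model, in which
$\int_1^\infty\io|\nabla c|^4$ is finite (\cite{liwin}). Here this integral may grow linearly, and an interpolation
makes up for that.

Section \ref{sect_reg} shows that the $L^2$ estimate implies everything else. Up to a gradient, the force on the fluid is
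$-\Phi\nabla n$, which is square integrable up to $t=\infty$. Leray's classical argument (\cite{leray}, \cite{cf})
therefore applies, in place of the fixed point construction of \cite[Lemma 7.5]{win17}. This form of the force
appears in the energy estimate of \cite[Lemma 7.4]{win17}. Closest to our use of it is \cite{chenyu}, where, for a
selected solution in the half-space, signal decay and weighted density estimates are likewise followed by a restart
of $u$ as a strong solution with this force. One lemma on linear equations with drift then serves for all three
unknowns, instead of the three separate inductions in \cite[Section 7]{win17}.

Theorems \ref{theo_main} and \ref{theo_exist} are deduced in Sections \ref{sect_main} and \ref{sect_exist}.
No result of \cite{win17} is used. We quote standard linear regularity theory and the weak-strong uniqueness theorem for
the Navier-Stokes equations. For Theorem \ref{theo_exist} we start, as does \cite{win17}, from the weak solution
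constructed in \cite{win16}.

\section{Weak solutions}

We recall the underlying notion of solution from \cite{win16}.

\begin{defi}\label{defi_weak}
Let $n,c\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ be nonnegative, let
$u\in L^1_{loc}([0,\infty);W^{1,1}_0(\Omega;\R^3))$ be solenoidal, and let $nf(c)$, $n\chi(c)\nabla c$, $nu$, $cu$ and
$u\otimes u$ be locally integrable in $\bO\times[0,\infty)$. Then $(n,c,u)$ is a {\em global weak solution} of
(\ref{0}), (\ref{0b}) if
\begin{align}
 \int_0^\infty\!\!\io n\phi_t+\io n_0\phi(\cdot,0)
 &=\int_0^\infty\!\!\io\big(\nabla n-n\chi(c)\nabla c-nu\big)\cdot\nabla\phi,\label{w1}\\
 \int_0^\infty\!\!\io c\phi_t+\io c_0\phi(\cdot,0)
 &=\int_0^\infty\!\!\io(\nabla c-cu)\cdot\nabla\phi+\int_0^\infty\!\!\io nf(c)\phi\label{w2}
\end{align}
for all $\phi\in C_0^\infty(\bO\times[0,\infty))$, and
\begin{equation}\label{w3}
 \int_0^\infty\!\!\io u\cdot\phi_t+\io u_0\cdot\phi(\cdot,0)
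 =\int_0^\infty\!\!\io(\nabla u-u\otimes u):\nabla\phi-\int_0^\infty\!\!\io n\nabla\Phi\cdot\phi
\end{equation}
for all solenoidal $\phi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{defi}

Test functions in (\ref{w1}) which depend only on $t$ show that
\begin{equation}\label{mass}
 \io n(\cdot,t)=m\qquad\mbox{for a.e.\ }t>0.
\end{equation}
We shall integrate differential inequalities in the usual way: if $y,z\in L^1_{loc}$ satisfy $y'+z\le0$ in $\cD'$,
then $y(t)+\int_{t_0}^tz\le y(t_0)$ for all Lebesgue points $t_0<t$ of $y$.

\section{A chain rule for the chemotaxis subsystem}\label{sect_chain}

As in \cite{win17}, we cover (\ref{0}) and its regularization at once by considering
\begin{equation}\label{sub}
 \left\{\begin{array}{rcl}
 n_t+u\cdot\nabla n&=&\nabla\cdot G,\qquad G:=\nabla n-nF'(n)\chi(c)\nabla c,\\[1mm]
 c_t+u\cdot\nabla c&=&\Delta c-F(n)f(c),
 \end{array}\right.
\end{equation}
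under no-flux boundary conditions. Throughout, $F\in C^1([0,\infty))$ satisfies $F(0)=0$ and $0\le F'\le1$, so that
$0\le F(s)\le s$. Theorem \ref{theo_main} involves only $F(s)=s$.

\begin{defi}\label{defi_sub}
Let $T\ge0$. A pair $(n,c)$ of nonnegative functions is an {\em admissible solution} of (\ref{sub}) on $(T,\infty)$ if
\begin{equation}\label{adm}
 n\in L^4_{loc},\quad \nabla n\in L^2_{loc},\quad c\in L^\infty_{loc},\quad \nabla c\in L^4_{loc}
 \qquad\mbox{in }\bO\times(T,\infty),
\end{equation}
and if there is $u\in L^2_{loc}((T,\infty);V)$ such that for each $\varphi\in C^\infty(\bO)$ we have, in $\cD'((T,\infty))$,
\begin{equation}\label{subweak}
 \begin{aligned}
 \frac d{dt}\io n\varphi&=-\io G\cdot\nabla\varphi-\io(u\cdot\nabla n)\varphi,\\
 \frac d{dt}\io c\varphi&=-\io\nabla c\cdot\nabla\varphi-\io\big(F(n)f(c)+u\cdot\nabla c\big)\varphi.
 \end{aligned}
\end{equation}
\end{defi}

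All our estimates for such solutions come from the following identity. Its proof uses the standard devices of
mollification and truncation, and it involves no convexity.

\begin{lem}\label{lem_chain}
Let $(n,c)$ be an admissible solution on $(T,\infty)$, and let $\psi,\rho\in C^2(\R)$ with $\psi''$ bounded. Then in
$\cD'((T,\infty))$,
\begin{equation}\label{chain}
 \frac d{dt}\io\psi(n)\rho(c)=-\io G\cdot\nabla\big(\psi'(n)\rho(c)\big)-\io\nabla c\cdot\nabla\big(\psi(n)\rho'(c)\big)
 -\io F(n)f(c)\psi(n)\rho'(c).
\end{equation}
\end{lem}
\proof
Fix a compact interval $J\subset(T,\infty)$. Near $J$, the fields $G$ and $\nabla c$ are square integrable,
the functions $u\cdot\nabla n$, $u\cdot\nabla c$ and $F(n)f(c)$ are integrable, and $c$ is bounded. In particular we may
assume that $\rho$ has compact support. Moreover, (\ref{subweak}) extends to all
$\varphi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$, since each such $\varphi$ is the limit, in $W^{1,2}(\Omega)$ and a.e., of
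a uniformly bounded sequence of smooth functions.

Suppose first that $\psi$ has compact support as well. Let a superscript $\delta$ denote mollification in time.
For small $\delta$ we have $n^\delta,c^\delta\in C^1(J;W^{1,2}(\Omega))$, and for every $t\in J$ and all $\varphi$ as above,
\[
 \io n^\delta_t\varphi=-\io G^\delta\cdot\nabla\varphi-\io(u\cdot\nabla n)^\delta\varphi,\qquad
 \io c^\delta_t\varphi=-\io\nabla c^\delta\cdot\nabla\varphi-\io\big(F(n)f(c)+u\cdot\nabla c\big)^\delta\varphi.
\]
Take $\varphi=\psi'(n^\delta)\rho(c^\delta)$ in the first identity and $\varphi=\psi(n^\delta)\rho'(c^\delta)$ in the second.
The left-hand sides add up to $\frac d{dt}\io\psi(n^\delta)\rho(c^\delta)$. Along a sequence $\delta\searrow0$ we have
$(n^\delta,c^\delta)\to(n,c)$ a.e.\ and in $L^2(J;W^{1,2}(\Omega))$. As $\psi$, $\rho$ and their first two derivatives are
bounded and continuous, both test functions converge boundedly a.e.\ and in $L^2(J;W^{1,2}(\Omega))$.
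The mollified fluxes converge in $L^2$, and the mollified sources in $L^1$. We thus obtain (\ref{chain}) in the interior of $J$,
with the additional term
\[
 -\io\big\{\psi'(n)\rho(c)\,u\cdot\nabla n+\psi(n)\rho'(c)\,u\cdot\nabla c\big\}=-\io u\cdot\nabla\big(\psi(n)\rho(c)\big)
\]
on the right. This term vanishes because $u(\cdot,t)\in V$.

For general $\psi$, apply this result to $\psi_k(s):=\psi(s)\zeta(s/k)$, $k\ge1$, where $\zeta\in C_0^\infty(\R)$ equals $1$
near $0$. Then $|\psi_k^{(j)}(s)|\le C(1+|s|)^{2-j}$ for $j=0,1,2$, with $C$ independent of $k$. Hence all integrands in
(\ref{chain}) are bounded by a fixed multiple of
\[
 |\nabla n|^2+(1+n)^2|\nabla c|^2+(1+n)^3,
\]
which belongs to $L^1(\Omega\times J)$ by (\ref{adm}). Dominated convergence as $k\to\infty$ gives the claim.
\qed

\section{Uniform decay of $c$}\label{sect_decay}

The choice $\psi\equiv1$ yields the basic dissipative properties of the second equation.

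\begin{lem}\label{lem_basic}
Let $(n,c)$ be an admissible solution on $(T,\infty)$. Then $t\mapsto\|c(\cdot,t)\|_\infty$ is nonincreasing outside a
null set. If $c\le M$ a.e., then
\begin{equation}\label{B}
 \int_T^\infty\!\!\io\big\{|\nabla c|^2+F(n)f(c)\big\}\le B:=\Big(M+\frac{M^2}2\Big)|\Omega|.
\end{equation}
\end{lem}
\proof
By (\ref{chain}) with $\psi\equiv1$ and $\rho(s)=s^p$, the norm $\|c(\cdot,t)\|_p$ is nonincreasing outside a null set for
each integer $p\ge2$. Letting $p\to\infty$ proves the first claim. The second follows on taking $\rho(s)=s+\frac12s^2$ and
integrating in time.
\qed

As long as the maximum of $c$ stays above a given level, the total consumption grows linearly in time, up to an error
caused by the oscillation of $c$. This error is sublinear, so that (\ref{B}) limits the length of such a period.

\begin{lem}\label{lem_decay}
For all positive $m,M,L$ and $\eta$ there exists $\tau\ge1$, independent of $T$, $F$ and $u$, with the following property.
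If $(n,c)$ is an admissible solution on $(T,\infty)$ with $c\le M$ a.e.\ and $\io n(\cdot,t)=m$ for a.e.\ $t>T$, and if
\begin{equation}\label{decay_hyp}
 \int_T^{T+\tau}\!\!\io|\nabla c|^4\le L\tau\qquad\mbox{and}\qquad\int_T^{T+\tau}\!\!\io F(n)\ge\frac{m\tau}2,
\end{equation}
then $c\le\eta$ a.e.\ in $\Omega\times(T+\tau,\infty)$.
\end{lem}
\proof
We may assume that $\eta<M$, and we put $\mu:=\min_{[\eta,M]}f>0$. Suppose that for some $\tau\ge1$ the hypotheses hold and the
conclusion fails. By Lemma \ref{lem_basic}, for a.e.\ $t\in(T,T+\tau)$ the function
$c(\cdot,t)\in W^{1,4}(\Omega)\subset C^0(\bO)$ then has its maximum in $[\eta,M]$. Since $f$ is Lipschitz on $[0,M]$ and
$\frac{10}3>3$, the inequalities of Morrey and H\"older give $C_1=C_1(\Omega,f,M)$ such that at these times
\[
 \mu\le f\big(\max_{\bO}c\big)\le f(c)+C_1\|\nabla c\|_{10/3}\le f(c)+C_1\|\nabla c\|_2^{1/5}\|\nabla c\|_4^{4/5}
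 \qquad\mbox{in }\Omega.
\]
Multiply by $F(n)$ and integrate over $\Omega\times(T,T+\tau)$. Using $\io F(n)\le m$, (\ref{B}), (\ref{decay_hyp}) and
H\"older's inequality in time, we find that
\[
 \frac{\mu m}2\,\tau\le B+C_1m\,B^{1/10}(L\tau)^{1/5}\tau^{7/10}=B+C_1mB^{1/10}L^{1/5}\,\tau^{9/10}.
\]
It therefore suffices to fix $\tau\ge1$ so large that this inequality is false.
\qed

\section{An $L^2$ estimate for $n$ when $c$ is small}\label{sect_weight}

We next apply Lemma \ref{lem_chain} with $\psi(s)=s^2$.

\begin{lem}\label{lem_weight}
There exists $\eta_0>0$, depending only on $\chi$, such that every admissible solution on $(T,\infty)$ with $c\le\eta_0$
a.e.\ satisfies
\begin{equation}\label{L2}
 \io n^2(\cdot,t)+\int_{t_0}^t\io|\nabla n|^2\le2\io n^2(\cdot,t_0)
\end{equation}
for all $t>t_0>T$ outside a null set.
\end{lem}
\proof
Let
\[
 \chi_0:=\max_{[0,1]}\chi,\qquad k:=2(\chi_0+1),\qquad a:=\frac{k^2}2+\chi_0,\qquad\eta_0:=\frac1{2a}<1,\qquad\rho(s):=1+as^2.
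\]
On $[0,\eta_0]$ we have $1\le\rho\le2$, $0\le\rho'\le1$ and $\rho''=k^2+2\chi_0$. Also, $S:=F'(n)\chi(c)$ takes values in
$[0,\chi_0]$. Dropping the nonpositive last term of (\ref{chain}), we obtain
\begin{align*}
 \frac d{dt}\io n^2\rho(c)
 &\le\io\Big\{-2\rho|\nabla n|^2+(2S\rho-4\rho')\,n\nabla n\cdot\nabla c-(\rho''-2S\rho')\,n^2|\nabla c|^2\Big\}\\
 &\le\io\Big\{-2|\nabla n|^2+2k\,n|\nabla n||\nabla c|-k^2n^2|\nabla c|^2\Big\}\\
 &=-\io|\nabla n|^2-\io\big(|\nabla n|-kn|\nabla c|\big)^2,
\end{align*}
where $\rho$ and its derivatives are evaluated at $c$. Since $1\le\rho\le2$, an integration yields (\ref{L2}).
\qed

\section{Regularity and stabilization implied by the $L^2$ estimate}\label{sect_reg}

In this section $(n,c,u)$ is a global weak solution which, for some $T>0$, satisfies (\ref{reg_rest}), (\ref{energy1}) and
\begin{equation}\label{H}
 n\in L^\infty((T,\infty);L^2(\Omega)),\qquad c\in L^\infty(\Omega\times(T,\infty)),\qquad
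 \int_T^\infty\!\!\io\big\{|\nabla n|^2+|\nabla c|^2\big\}<\infty.
\end{equation}
We do not assume that $n\in L^4_{loc}$, so that the results can also be used in the existence proof.

\subsection{Leray's argument for the fluid}

We use Serrin's uniqueness theorem in the following form (\cite[Theorem V.1.5.1]{sohr}). Let $J=(t_0,t_1)$ be bounded, and let
$u,v\in L^\infty(J;L^2_\sigma(\Omega))\cap L^2(J;V)$ be weak solutions of the Navier-Stokes equations with the same force in
$L^2(\Omega\times J)$ and the same initial value. If both satisfy the energy inequality starting from $t_0$, and if
$v\in L^4(J;L^6(\Omega))$, then $u=v$.

\begin{lem}\label{lem_fluid}
There exists $t_0>T$ such that $u\in L^2((t_0,\infty);V)\cap L^\infty((t_0,\infty);V)$.
\end{lem}
\proof
By (\ref{H}), $g:=-\Phi\nabla n$ belongs to $L^2(\Omega\times(T,\infty))$. Since $n\nabla\Phi=g+\nabla(n\Phi)$, for $t>T$ we
may replace $n\nabla\Phi$ by $g$ in (\ref{w3}) and in (\ref{energy1}). The inequalities of Poincar\'e and Young give
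$\io g\cdot u\le\frac12\|\nabla u\|_2^2+C_1\|g\|_2^2$, so that (\ref{energy1}) implies
$\int_{T+1}^\infty\|\nabla u\|_2^2<\infty$.

Let $A$ be the Stokes operator. As $D(A)\subset W^{2,2}(\Omega)\subset L^\infty(\Omega)$, there is $C_2>0$ with
$\|\varphi\|_\infty\le C_2\|A\varphi\|_2$ on $D(A)$. We can choose a Lebesgue point $t_0>T+1$ of
$t\mapsto u(\cdot,t)\in V$ from which (\ref{energy1}) holds, and for which
\begin{equation}\label{small}
 \|\nabla u(\cdot,t_0)\|_2^2+\int_{t_0}^\infty\|g\|_2^2<\frac1{4C_2^2}.
\end{equation}
Then $u$ is a weak solution of the Navier-Stokes equations on $(t_0,\infty)$ with force $g$ and initial value $u(\cdot,t_0)$.
Let $v_j$ be the Galerkin approximations of this problem based on the eigenfunctions of $A$, so that
$\|\nabla v_j(\cdot,t_0)\|_2\le\|\nabla u(\cdot,t_0)\|_2$. Testing with $2Av_j$ gives
\begin{align*}
 \frac d{dt}\|\nabla v_j\|_2^2&\le-2\|Av_j\|_2^2+2\|v_j\|_\infty\|\nabla v_j\|_2\|Av_j\|_2+2\|g\|_2\|Av_j\|_2\\
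 &\le\|g\|_2^2-\big(1-2C_2\|\nabla v_j\|_2\big)\|Av_j\|_2^2.
\end{align*}
By (\ref{small}), there is no first time at which $\|\nabla v_j\|_2$ reaches $\frac1{2C_2}$. The usual passage to the limit
thus produces a weak solution $v\in L^\infty((t_0,\infty);V)$ which satisfies the energy inequality.
Since $V\subset L^6(\Omega)$, Serrin's theorem shows that $u=v$.
\qed

\subsection{Linear equations with drift}

For functions defined in $\Omega$ for all large times, we write $w\in\cL^p$, $w\in\cW^p$ or $w\in\cC$ if the norm of $w$ in
\[
 L^p(\Omega\times(t,t+1)),\qquad W^{2,1}_p(\Omega\times(t,t+1))\qquad\mbox{or}\qquad C^\alpha(\bO\times[t,t+1])
 \mbox{ for some }\alpha\in(0,1),
\]
respectively, is finite and uniformly bounded for all sufficiently large $t$. As usual, the norm of $W_p^{2,1}$ controls
$w$, $\nabla w$, $D^2w$ and $w_t$ in $L^p$. We say that $w$ {\em has source} $h$ if $w,\nabla w\in\cL^2$ and if, for large times,
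$w$ is a weak solution of one of the problems
\begin{align}
 &w_t=\Delta w+h,&&\frac{\partial w}{\partial\nu}=0\ \mbox{ on }\pO,\label{heat}\\
 &w_t=\Delta w+\nabla Q+h,\quad\nabla\cdot w=0,&&w=0\ \mbox{ on }\pO.\label{stokes}
\end{align}
We need three standard facts.
\begin{itemize}
\item[(E)] {\em Embeddings} (\cite[Lemma II.3.3]{lsu}). Let $p,q\in(1,\infty)$ and $w\in\cW^p$. Then $w\in\cL^q$ if
$\frac1q\ge\frac1p-\frac25$, and $\nabla w\in\cL^q$ if $\frac1q\ge\frac1p-\frac15$. Moreover, $w\in\cC$ if $p>\frac52$, and
$\nabla w\in\cC$ if $p>5$.
\item[(M)] {\em Maximal regularity} (\cite{dhp} for (\ref{heat}), \cite{gigasohr} for (\ref{stokes})). Let
$\frac{10}7\le p<\infty$. If $w$ has source $h$ and $w,h\in\cL^p$, then $w\in\cW^p$, and the boundary condition holds in the
sense of traces.
\item[(S)] {\em Schauder estimates} (\cite[Theorem IV.5.3]{lsu} for (\ref{heat}), \cite{solonnikov} for (\ref{stokes})).
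If $w$ has source $h$ and $w,h\in\cC$, then $w$ is a classical solution for large times, with $w_t,\nabla w,D^2w\in\cC$ and,
in the case of (\ref{stokes}), $\nabla Q\in\cC$.
\end{itemize}
The cited theorems concern initial-boundary value problems. To obtain (M) and (S), one applies them on $(t-1,t+1)$ with zero
initial value and source $\xi h+\xi'w$, where $\xi$ is a translate of a fixed smooth function of time which vanishes near $t-1$
and equals $1$ on $[t,t+1]$. The resulting solution lies in $L^2((t-1,t+1);W^{1,2}(\Omega))$; this is the reason for requiring
$p\ge\frac{10}7$. It therefore coincides with $\xi w$, by the energy identity for the difference. For (S) in the Stokes case one
first moves the gradient part of the source into the pressure. Both parts stay H\"older continuous in $(x,t)$, with a smaller
exponent, because the Helmholtz projection is bounded on $C^\gamma(\bO)$ for $0<\gamma<1$.

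A drift which is integrable to a power larger than $5$ does not affect (M).

\begin{lem}\label{lem_drift}
Let $5<r\le\infty$ and $\frac{10}7\le p<r$. Suppose that $w$ has source $h$, where $|h|\le b|\nabla w|+h_0$ with $b\in\cL^r$ and
$h_0\in\cL^p$. Then $w\in\cW^p$.
\end{lem}
\proof
Suppose that $w,\nabla w\in\cL^q$ for some $q\in[2,\infty)$, as is the case for $q=2$. Put
$\frac1s:=\max\{\frac1p,\frac1q+\frac1r\}$. Then $\frac{10}7\le s\le q$ and $w,h\in\cL^s$, so that $w\in\cW^s$ by (M).
If $s=p$ we are done. Otherwise (E) allows us to replace $q$ by any finite $\tilde q\ge q$ with
$\frac1{\tilde q}\ge\frac1q-(\frac15-\frac1r)$. As $\frac15-\frac1r$ and $\frac1p-\frac1r$ are positive, finitely many
steps lead to $\frac1q\le\frac1p-\frac1r$, and hence to $s=p$.
\qed

\subsection{Smoothness. Convergence of $n$ and $u$}

Three rounds of Lemma \ref{lem_drift} take us from (\ref{H}) to H\"older continuous gradients.

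\begin{lem}\label{lem_smooth}
There exist $T_\star>T$ and $Q$ such that $(n,c,u)$ has the regularity and solution properties stated in Theorem \ref{theo_main}.
Moreover, $n(\cdot,t)\to\onz$ and $u(\cdot,t)\to0$ in $L^\infty(\Omega)$ as $t\to\infty$.
\end{lem}
\proof
By (\ref{H}) and Lemma \ref{lem_fluid}, the functions $n$, $c$, $u$ and their gradients lie in $\cL^2$, and $u\in\cL^6$.
The Gagliardo-Nirenberg inequality $\|n\|_{10/3}^{10/3}\le C\|n\|_{W^{1,2}(\Omega)}^2\|n\|_2^{4/3}$ gives $n\in\cL^{10/3}$.
The components $c$ and $u$ have the sources
\[
 h_c:=-u\cdot\nabla c-nf(c)\qquad\mbox{and}\qquad h_u:=-(u\cdot\nabla)u+n\nabla\Phi.
\]
Lemma \ref{lem_drift} with $r=6$ shows that $u\in\cW^{10/3}$, and so $u\in\cL^\infty$ by (E).

We claim that for $\frac{10}3\le p<20$,
\begin{equation}\label{step}
 n\in\cL^p\qquad\mbox{implies}\qquad c,u\in\cW^p\quad\mbox{and}\quad n\in\cW^{p/2}.
\end{equation}
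Indeed, Lemma \ref{lem_drift} with $r=\infty$ gives $c,u\in\cW^p$, whence $\nabla c\in\cL^{10}\cap\cL^{2p}$ by (E).
Since $\frac{\partial c}{\partial\nu}=0$, we may integrate by parts in (\ref{w1}) to see that $n$ has the source
\[
 h_n:=-\big(u+\chi(c)\nabla c\big)\cdot\nabla n-n\big(\chi(c)\Delta c+\chi'(c)|\nabla c|^2\big).
\]
Here the coefficient of $\nabla n$ lies in $\cL^{10}$, and the second summand lies in $\cL^{p/2}$. Lemma \ref{lem_drift} with
$r=10$ thus proves (\ref{step}).

We use (\ref{step}) for $p=\frac{10}3$, $5$ and $12$ in turn. Together with (E) this yields
\[
 n\in\cW^{5/3}\subset\cL^5,\qquad\mbox{then}\qquad n\in\cW^{5/2}\subset\cL^{12},\qquad\mbox{and finally}\qquad n,c,u\in\cW^6.
\]
By (E), all three components and their gradients belong to $\cC$. Hence $h_c\in\cC$, and (S) applies to $c$. It follows that
$h_n\in\cC$, so that (S) applies to $n$. Finally, after absorbing $\nabla(n\Phi)$ into the pressure, $u$ has the source
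$-(u\cdot\nabla)u-\Phi\nabla n$. This lies in $\cC$ because $\Phi$ is Lipschitz. Thus (S) applies to $u$ as well, and
if we normalize $\io Q(\cdot,t)=0$, then $Q\in C^{1,0}$ for large times. As only finitely many steps were taken, all these
statements hold from a common time $T_\star$ on.

Now let $w$ be $n-\onz$ or $u$. Since $w\in\cC$, we may assume that $w$ is uniformly continuous on $\bO\times[T_\star,\infty)$.
It is also square integrable there, by Poincar\'e's inequality, (\ref{mass}), (\ref{H}) and Lemma \ref{lem_fluid}.
If $|w(x_j,t_j)|\ge2\delta>0$ with $t_j\to\infty$, then $|w|\ge\delta$ on $(B_R(x_j)\cap\Omega)\times(t_j,t_j+R)$ for some $R>0$
independent of $j$. The measures of these sets are bounded from below, which contradicts $\int_{t_j}^\infty\io|w|^2\to0$.
Hence $\|w(\cdot,t)\|_\infty\to0$.
\qed

\section{Arbitrary eventual energy solutions. Proof of Theorem \ref{theo_main}}\label{sect_main}

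It remains to verify (\ref{H}) and the decay of $c$.

\medskip
\proofof{theo_main}
Take $T$, $\kappa$ and $K$ from Definition \ref{defi_ees}. Since $\nabla c=4c^{3/4}\nabla c^{1/4}$, the inclusions
(\ref{adm}) hold. Integrating by parts in the transport terms of (\ref{w1}) and (\ref{w2}), we see that $(n,c)$ is an
admissible solution of (\ref{sub}) on $(T,\infty)$ with $F(s)=s$. By Lemma \ref{lem_basic},
$c\le M:=1+\|c\|_{L^\infty(\Omega\times(T,T+1))}$ a.e.\ in $\Omega\times(T,\infty)$.

After increasing $T$, we may assume that $T$ is a Lebesgue point of $\F[n,c,u]$ inside the interval on which (\ref{energy})
holds. As $\F\ge-|\Omega|/e$, integrating (\ref{energy}) gives $L>0$ such that
\begin{equation}\label{linear_growth}
 \int_T^{T+\tau}\!\!\io|\nabla c|^4\le M^3K\Big(\F[n,c,u](T)+\frac{|\Omega|}e+K\tau\Big)\le L\tau\qquad\mbox{for all }\tau\ge1.
\end{equation}
By this and (\ref{mass}), both conditions in (\ref{decay_hyp}) hold for every $\tau\ge1$. Lemma \ref{lem_decay}, applied with
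arbitrary $\eta>0$, shows that $\|c\|_{L^\infty(\Omega\times(t,\infty))}\to0$ as $t\to\infty$. In particular,
Lemma \ref{lem_weight} applies for large times. Together with (\ref{B}) it gives (\ref{H}) for a larger $T$, and
Lemma \ref{lem_smooth} yields all remaining assertions.
\qed

\head{Remark.}
This proof uses (\ref{energy}) only through (\ref{linear_growth}). It uses neither (\ref{struct}) nor the convexity of $\Omega$.

\section{Existence. Proof of Theorem \ref{theo_exist}}\label{sect_exist}

We need the following part of the construction of global weak solutions in \cite{win16}; see Theorem 1.1,
Lemmas 2.2 and 2.3 and the a priori estimates of Section 3 there. The bound (\ref{eps_bound}) is the time-integrated form of
the inequality (\ref{energy}) for the regularized problems.

\begin{lem}[\cite{win16}]\label{lem_approx}
Assume (\ref{init}), (\ref{coeff}) and (\ref{struct}). Then there is a global weak solution $(n,c,u)$ which satisfies
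(\ref{reg_rest}), (\ref{energy1}) and (\ref{energy}) with $T=0$ and some $\kappa,K>0$. Along a sequence $\eps\searrow0$, the pair
$(n,c)$ is the a.e.\ limit of nonnegative classical solutions $(n_\eps,c_\eps)$ of the no-flux problem for (\ref{sub}) in
$\bO\times(0,\infty)$, with $F(s)=F_\eps(s):=\frac1\eps\ln(1+\eps s)$ and velocity fields $u_\eps\in L^2_{loc}([0,\infty);V)$.
These satisfy $\io n_\eps(\cdot,t)=m$, $c_\eps\le\|c_0\|_\infty$ and
\begin{equation}\label{eps_bound}
 \int_0^t\!\io\Big\{\frac{|\nabla n_\eps|^2}{n_\eps}+\frac{|\nabla c_\eps|^4}{c_\eps^3}\Big\}\le C(t+1)\qquad\mbox{for all }t>0,
\end{equation}
with $C$ independent of $\eps$.
\end{lem}

Thus only (\ref{reg_n}) is missing. We obtain it by showing directly that this solution becomes smooth.

\medskip
\proofof{theo_exist}
The pairs $(n_\eps,c_\eps)$ are admissible solutions on $(0,\infty)$. Put $M:=1+\|c_0\|_\infty$ and $L:=2CM^3$, and let $\tau$ be
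given by Lemma \ref{lem_decay} for $m$, $M$, $L$ and the number $\eta_0$ of Lemma \ref{lem_weight}. The first condition in
(\ref{decay_hyp}) follows from (\ref{eps_bound}). Since $F_\eps(s)\to s$ locally uniformly, we have $F_\eps(n_\eps)\to n$ a.e.
Fatou's lemma and (\ref{mass}) give
\[
 \liminf_{\eps\searrow0}\int_0^\tau\!\!\io F_\eps(n_\eps)\ge m\tau,
\]
so that the second condition holds for small $\eps$. For these $\eps$ we conclude that $c_\eps\le\eta_0$ in
$\Omega\times(\tau,\infty)$.

By (\ref{eps_bound}) and the embedding $W^{1,2}(\Omega)\subset L^4(\Omega)$,
\[
 \int_\tau^{\tau+1}\|n_\eps\|_2=\int_\tau^{\tau+1}\|\sqrt{n_\eps}\|_4^2\le C_1
\]
with $C_1$ independent of $\eps$. We may hence use (\ref{L2}) from a time $t_0\in(\tau,\tau+1)$ at which
$\|n_\eps(\cdot,t_0)\|_2\le C_1$, and obtain
\[
 \io n_\eps^2(\cdot,t)+\int_{\tau+1}^t\io|\nabla n_\eps|^2\le2C_1^2\qquad\mbox{for all }t>\tau+1.
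\]
Also $c_\eps\le M$ and $\int_0^\infty\io|\nabla c_\eps|^2\le B$ by (\ref{B}). By Fatou's lemma and weak lower semicontinuity,
the limit satisfies (\ref{H}) with $T=\tau+1$. Lemma \ref{lem_smooth} now gives $n\in C^{2,1}(\bO\times[T_\star,\infty))$.
In particular (\ref{reg_n}) holds with $T=T_\star$, and so $(n,c,u)$ is an eventual energy solution.
\qed

\end{document}
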